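\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{again}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3, repeated}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{question}[theo]{Question}
\theoremstyle{again}
\newtheorem*{repeated}{Repeat}

\newcommand{\nf}{\mathrel{\raisebox{0.2ex}{\ooalign{\hidewidth$\vert$\hidewidth\cr\raisebox{-0.9ex}{$\smile$}}}}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\LS}{\operatorname{LS}(\ck)}
\newcommand{\Ls}{\mathrm{Ls}}

\subjclass{03C48 (Primary), 03C45, 18C35 (Secondary)}
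\keywords{locally polypresentable category; abstract elementary class; simple independence; tree property; extension base; finite character}

\begin{document}
\title{Simple independence without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an independence relation from the absence of the tree property in any abstract elementary class that has a monster model and admits intersections. Up to equivalence these are locally finitely polypresentable categories. We do so by proving that forking has finite character over arbitrary sets. It follows that all sufficiently saturated models are extension bases for tuples of every length. Over them dividing satisfies the Kim--Pillay axioms, with the independence theorem for Lascar strong types, and conversely these axioms rule out the tree property. The proofs are in ZFC and assume no tameness or other locality of Galois types.
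\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Shelah defined simple theories by a combinatorial condition, the absence of the tree property \cite{Sh}. Kim and Pillay showed that this condition is equivalent to the existence of a good independence relation \cite{Kim, KP}. Their theorem has two halves. Without the tree property, dividing is an independence relation that satisfies the independence theorem. Conversely, any such relation is given by dividing, and its existence excludes the tree property.

The second half has been carried over to accessible categories and AECs (abstract elementary classes). Kamsma proved that a simple independence relation is canonical \cite{K, K1}, and Grossberg and Mazari-Armida proved that it excludes versions of the tree property \cite{GM}. These results start from a given independence relation. Kamsma and Rosick\'y \cite{KR} construct one in locally finitely presentable and multipresentable categories, under exactness conditions that make the pullback squares independent. This leaves the first half: to obtain independence from the combinatorial condition alone, when there is no candidate relation to start from.

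The difficulty is that compactness is what gives dividing its finite character and gives types their free extensions. Buechler and Lessmann \cite{BL} make the extension property part of the definition of a simple homogeneous model, and they present an example of Shelah in which it fails over arbitrary sets although the model is stable. Hyttinen and Kes\"al\"a \cite{HK} also impose simplicity as an extra hypothesis on their independence notion. Ben-Yaacov \cite{BY} develops simplicity for those types that do have free extensions, in a setting that keeps compactness. For stable independence, \cite{BG, LRV} obtain extension from large cardinals.

In this paper we prove finite character and extension in ZFC. We work in an AEC that \emph{admits intersections} \cite{BS}, meaning that every subset of a model lies in a smallest strong submodel. By \cite{LRV2} these classes are, up to equivalence, the locally finitely polypresentable categories whose morphisms are monomorphisms. They include the locally finitely multipresentable ones. Unlike the latter they need not be tame \cite{BS}, so a Galois type need not be determined by its small restrictions.

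\textbf{Main results.}
Let $\ck$ be an AEC with amalgamation, joint embedding and arbitrarily large models that admits intersections. We write $\nf^d$ for non-dividing and $\nf$ for non-forking. The tree property means that tuples of some fixed length have arbitrarily long dividing chains (Definition \ref{dividing}).

\begin{theo}\label{finite-character}
Suppose that $\ck$ does not have the tree property. For any sets $A, B, C$ we have $A \nf_C B$ if and only if $a \nf_C b$ for all finite $a \subseteq A$ and $b \subseteq B$.
\end{theo}

\begin{theo}\label{bases}
Suppose that $\ck$ does not have the tree property. There is a cardinal $\lambda$ such that every $\lambda$-saturated model $M$ is an extension base: for any sets $A$ and $B$ there is $A' \equiv_M A$ with $A' \nf_M B$.
\end{theo}

The cardinal $\lambda$ does not depend on $A$ and $B$, which may be much larger than $M$. This gives both halves of the theorem of Kim and Pillay. The axioms meant in (2) are listed in Definition \ref{kp}.

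\begin{theo}\label{main}
The following are equivalent:
\begin{enumerate}
\item $\ck$ does not have the tree property,
\item for some $\lambda$ there is a Kim--Pillay relation over the $\lambda$-saturated models of $\ck$.
\end{enumerate}
Any relation as in (2) coincides with $\nf^d$ and with $\nf$ over these models.
\end{theo}

We then translate this into the language of commuting squares of \cite{KR}. Write $\ck^\lambda$ for the category of $\lambda$-saturated models.

\begin{coro}\label{squares}
Suppose that $\ck$ does not have the tree property. For every sufficiently large regular $\lambda$, non-dividing is a basic and accessible independence relation on $\ck^\lambda$ with base monotonicity. A horn can be completed as in $3$-amalgamation if and only if it is untwisted. Every horn can be completed if and only if Galois types over $\lambda$-saturated models are Lascar strong types.
\end{coro}

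Untwisted horns are defined in Definition \ref{untwisted}. The last sentence of the corollary marks where we fall short of the first-order theorem. There, types over models are Lascar strong types by compactness. We do not know whether ZFC proves the analogous statement here (Question \ref{question}). We also do not treat AECs that fail to admit intersections.

The theory of extendible types in Section \ref{sec:morley} follows the outline of \cite{BY}, and the proof of the independence theorem follows the first-order one \cite{KP, TZ}. The work lies in doing without compactness. Morley sequences are obtained by extracting indiscernibles together with automorphisms that witness non-dividing. Finite character is obtained by checking each indiscernible sequence over its own, much more saturated, base.

\section{Classes with intersections and independence relations}
Throughout, $\ck$ is as in the introduction and we work in its monster model $\mon$. A \emph{model} is a strong submodel of $\mon$, and every isomorphism between models extends to an automorphism of $\mon$. Tuples may be infinite and are often identified with the sets they enumerate. We write $a \equiv_C b$, and call $a$ and $b$ \emph{conjugate over $C$}, if some automorphism fixing $C$ pointwise sends $a$ to $b$. The equivalence classes are the Galois types, and for a given length and a given $C$ there is only a set of them. A model $M$ is \emph{$\lambda$-saturated} if for all $C \subseteq M$ and $D$ of size less than $\lambda$ there is $D' \equiv_C D$ in $M$.

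We write $\cl(X)$ for the smallest model containing $X$. This operation commutes with automorphisms and with unions of chains, and $|\cl(X)| \leq |X| + \LS$.

\begin{rem}\label{gluing}
Let $(X_\alpha)_{\alpha < \delta}$ be an increasing chain of sets and let $(f_\alpha)_{\alpha < \delta}$ be automorphisms such that $f_\beta$ agrees with $f_\alpha$ on $\cl(X_\alpha)$ whenever $\alpha < \beta$. The union of the restrictions of the $f_\alpha$ to $\cl(X_\alpha)$ is an isomorphism between models. So a single automorphism agrees with every $f_\alpha$ on $\cl(X_\alpha)$. We use this at the limit stages of our constructions.
\end{rem}

\begin{defi}
An \emph{expansion over $C$} is an expansion of a model containing $C$ that has a constant for each element of $C$, and in which a fixed family of $\LS$ function symbols enumerates the closure of each finite tuple. Its substructures are thus models.

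An infinite sequence $(b_i)_{i \in I}$ is \emph{$C$-indiscernible} if it is indiscernible for quantifier-free formulas in some expansion over $C$. The substructure it generates is its \emph{hull}. The quantifier-free types of its finite increasing subsequences form its \emph{blueprint} $\Phi$, and $|\Phi|$ is the size of the vocabulary. The blueprint is part of the data. The sequence \emph{remains indiscernible over $A$} if it is $CA$-indiscernible with a blueprint that extends $\Phi$.
\end{defi}

By the Ehrenfeucht--Mostowski construction, a blueprint is realized by a sequence of any given order type. We call such sequences \emph{stretchings}, and a stretching to a larger order may be chosen to extend the given sequence. Two stretchings of the same order type are conjugate over $C$ by an automorphism that restricts to an isomorphism of their hulls. A $C$-indiscernible sequence is $\cl(C)$-indiscernible. Put $h(\nu) = \beth_{(2^\nu)^+}$.

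\begin{fact}[Morley \cite{Mo}, see {\cite[Appendix A]{B}}]\label{morley}
Let $(b_i)_{i < h(\nu)}$ be tuples of a fixed length at most $\nu$, in an expansion over $C$ whose vocabulary has size at most $\nu$. Then there is a blueprint in that vocabulary, each of whose types is realized by a finite increasing subsequence of $(b_i)_{i < h(\nu)}$.
\end{fact}

\begin{lemma}\label{extract}
Let $(b_i)_{i \in I}$ be $C$-indiscernible with blueprint $\Phi$.
\begin{enumerate}
\item Let $A$ be a set, let $(b^*_j)_{j < h(\nu)}$ be a stretching and let $(d_j)_{j < h(\nu)}$ be tuples of a fixed length, where $\nu \geq |\Phi| + |A| + |b^*_0| + |d_0|$. There are $A'$ and $(d'_i)_{i \in I}$ such that $(b_i d'_i)_{i \in I}$ is $CA'$-indiscernible, with a hull extending the original one, and such that $A' b_i d'_i \equiv_C A b^*_j d_j$ for some $j$.
\item For any $A$, the sequence remains indiscernible over some $A' \equiv_C A$. For any $d$ and $k \in I$, it extends to a $C$-indiscernible sequence $(b_i d_i)_{i \in I}$ with $b_i d_i \equiv_C b_k d$.
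\item Suppose that the terms and the base are enlarged along a chain, in such a way that each hull extends the earlier ones. Then the union of the sequences is indiscernible over the union of the bases.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), extend the hull of the stretching to an expansion over $CA$ that contains the $d_j$, and apply Fact \ref{morley} to $(b^*_j d_j)_j$. The resulting blueprint extends $\Phi$. Realize it with order type $I$, and conjugate over $C$ so that its $\Phi$-hull becomes the given one. Part (2) is a special case of (1). For (3), take the union of the hulls.
\end{proof}

We write $\equiv^\Ls_C$ for the equivalence relation generated by the pairs of terms of $C$-indiscernible sequences. Its classes are the \emph{Lascar strong types}. By Fact \ref{morley} there is only a set of classes of tuples of a given length. If $R$ contains a representative of each of them, then so does every conjugate of $R$ over $C$. Moreover $d \equiv_{CR} d'$ implies $d \equiv^\Ls_C d'$ for tuples of that length.

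\begin{lemma}\label{lascar}
Suppose $b \equiv^\Ls_C b'$ and let $\nu$ be given. There is an automorphism $\pi$ over $C$ with $\pi(b) = b'$ and $\pi(d) \equiv^\Ls_C d$ for all $d$ of length $\nu$.
\end{lemma}
\begin{proof}
We may assume that $b$ and $b'$ are terms of a $C$-indiscernible sequence. It remains indiscernible over some set $R$ of representatives, and we take $\pi$ to fix $CR$.
\end{proof}

\begin{defi}\label{dividing}
Let $A, B, C$ be sets.
\begin{enumerate}
\item We write $A \nf^d_C B$ if for every $C$-indiscernible $(B_i)_{i \in I}$ having $B$ as a term there is $A'$ with $A'B_i \equiv_C AB$ for all $i \in I$. Otherwise \emph{$A$ divides with $B$ over $C$}, and a sequence with no such $A'$ is a \emph{witness}.
\item We write $A \nf_C B$ if for every $D$ there is $A' \equiv_{CB} A$ with $A' \nf^d_C BD$. Otherwise \emph{$A$ forks with $B$ over $C$}.
\item We call $A$ \emph{extendible over $C$} if $A \nf_C C$. We call $C$ an \emph{extension base} if every set is extendible over $C$.
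\item A \emph{dividing chain} for $a$ is an increasing sequence of sets $(C_i)_{i < \kappa}$ such that $a$ divides with $C_{i+1}$ over $C_i$ for all $i$. The class $\ck$ has the \emph{tree property} if there is $\nu$ such that tuples of length at most $\nu$ have dividing chains of every length.
\end{enumerate}
\end{defi}

For an elementary class these are the usual notions. The term extendible is from \cite{BY}, and (2) is the description of forking used in \cite{A}. A different tree property for AECs is studied in \cite{GM}.

\begin{lemma}\label{basic}
The relations $\nf^d$ and $\nf$ have the following properties.
\begin{enumerate}
\item Suppose $A \nf^d_C B$, and let $(B_i D_i)_{i \in I}$ be $C$-indiscernible with $B$ among the $B_i$. Then this sequence remains indiscernible over some $A' \equiv_{CB} A$.
\item Both relations are invariant and monotone in $A$ and $B$. Both are base monotone: independence of $A$ from $BD$ over $C$ implies independence of $A$ from $B$ over $CD$. In both, $A$ may be replaced by $\cl(CA)$.
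\item If $A \nf_C B$, then for every $D$ there is $A' \equiv_{CB} A$ with $A' \nf_C BD$. Furthermore, $A \nf_C \cl(CB)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), find $A'$ along a long stretching and apply Lemma \ref{extract}(1).

In (2), it suffices to treat $\nf^d$. Monotonicity in $B$ follows from Lemma \ref{extract}(2). Base monotonicity holds because $(B_i D)_i$ is $C$-indiscernible whenever $(B_i)_i$ is $CD$-indiscernible. The statement about $\cl(CA)$ follows from (1).

Suppose that the first claim of (3) fails for $D$. For each type $q$ over $CBD$ of a conjugate of $A$ over $CB$, choose $D_q$ such that every realization of $q$ divides with $BDD_q$ over $C$. Then every $A' \equiv_{CB} A$ divides with $BD \cup \bigcup_q D_q$, which contradicts $A \nf_C B$. For the second claim take $D = \cl(CB)$, and note that automorphisms over $CB$ permute this set.
\end{proof}

The proof of (1) also shows that, to verify $A \nf^d_C B$, it suffices to consider long well-ordered stretchings of each blueprint. The next lemma is a transfinite form of left transitivity.

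\begin{lemma}\label{ladder}
Let $(A_\alpha)_{\alpha \leq \delta}$ be an increasing continuous chain with $A_0 = \emptyset$.
\begin{enumerate}
\item If $A_{\alpha+1} \nf^d_{CA_\alpha} \cl(C A_\alpha B)$ for all $\alpha < \delta$, then $A_\delta \nf^d_C B$.
\item If $A_{\alpha+1} \nf_{CA_\alpha} B$ for all $\alpha < \delta$, then $A_\delta \nf_C B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $N_\alpha = \cl(C A_\alpha B)$, with compatible enumerations.

(1) Let $(B_i)_{i \in I}$ be $C$-indiscernible with $B$ as a term. We construct increasing tuples $A'_\alpha$ and $N_{\alpha, i} \supseteq B_i$ such that
\[
A'_\alpha B_i N_{\alpha, i} \equiv_C A_\alpha B N_\alpha \quad \text{for all } i \in I
\]
and $(N_{\alpha, i})_{i \in I}$ is $CA'_\alpha$-indiscernible, with hulls increasing in $\alpha$. For $\alpha = 0$ use Lemma \ref{extract}(2). At a successor stage, the hypothesis and Lemma \ref{basic}(1) give $A'_{\alpha+1}$ over which the sequence remains indiscernible and such that $A'_{\alpha+1} N_{\alpha, i} \equiv_C A_{\alpha+1} N_\alpha$. We then extend the terms by Lemma \ref{extract}(2). At a limit stage we take unions, using Lemma \ref{extract}(3) and Remark \ref{gluing}. Finally $A'_\delta B_i \equiv_C A_\delta B$ for all $i$.

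(2) Let $D$ be given. We construct automorphisms $f_\alpha$ over $CB$, with $f_\beta$ and $f_\alpha$ agreeing on $N_\alpha$ for $\alpha < \beta$, such that
\[
f_{\alpha+1}(A_{\alpha+1}) \nf_{C f_\alpha(A_\alpha)} \cl(C f_\alpha(A_\alpha) BD).
\]
Given $f_\alpha$, we have $f_\alpha(A_{\alpha+1}) \nf_{C f_\alpha(A_\alpha)} f_\alpha(N_\alpha)$ by Lemma \ref{basic}(3). The same lemma lets us move $f_\alpha(A_{\alpha+1})$ over $f_\alpha(N_\alpha)$ as required. At limits use Remark \ref{gluing}. By (1) we get $f_\delta(A_\delta) \nf^d_C BD$.
\end{proof}

\begin{defi}\label{kp}
A \emph{Kim--Pillay relation over the $\lambda$-saturated models} is an invariant relation $A \nf^*_M B$, for sets $A, B$ and $\lambda$-saturated models $M$, with the following properties.
\begin{description}
\item[Monotonicity] If $A \nf^*_M B$, $A' \subseteq AM$ and $B' \subseteq BM$, then $A' \nf^*_M B'$.
\item[Symmetry] If $A \nf^*_M B$, then $B \nf^*_M A$.
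\item[Transitivity] For $\lambda$-saturated $M \subseteq N$, we have $A \nf^*_M NB$ iff $A \nf^*_M N$ and $A \nf^*_N B$.
\item[Extension] We have $A \nf^*_M M$. If $A \nf^*_M B$, then for every $D$ there is $A' \equiv_{MB} A$ with $A' \nf^*_M BD$.
\item[Finite character] If $a \nf^*_M b$ for all finite $a \subseteq A$ and $b \subseteq B$, then $A \nf^*_M B$.
\item[Local character] For every $\nu$ there is $\kappa$ such that, for $|A| \leq \nu$ and any $\lambda$-saturated $M$, we have $A \nf^*_{M_0} M$ for some $\lambda$-saturated $M_0 \subseteq M$ of size at most $\kappa$.
\item[Independence theorem] Suppose $B \nf^*_M C$, $A_1 \nf^*_M B$, $A_2 \nf^*_M C$ and $A_1 \equiv^\Ls_M A_2$. Then there is $A$ with $A \equiv_{MB} A_1$, $A \equiv_{MC} A_2$ and $A \nf^*_M BC$.
\end{description}
\end{defi}

\section{Morley sequences and symmetry}\label{sec:morley}
In this section and the next two we assume that $\ck$ does not have the tree property. Let $\kappa(\nu)$ be an infinite cardinal such that no tuple of length at most $\nu$ has a dividing chain of length $\kappa(\nu)$.

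Extraction of indiscernibles preserves only finitary information, and we do not yet know that dividing is finitary. We get around this by extracting the automorphisms that certify non-dividing along with the sequence.

\begin{defi}
A \emph{test} for $b$ over $C$ consists of a tuple $D \supseteq b$ and a set $\ct$ of $C$-indiscernible sequences having $D$ as a term. A set $X$ \emph{passes the test at $b'$} if there are automorphisms $\pi$ and $(\tau_J)_{J \in \ct}$ over $C$ such that $\pi(b) = b'$, $\tau_J(D) = \pi(D)$, and all terms of $\tau_J(J)$ are conjugate to $\pi(D)$ over $CX$.
\end{defi}

If $\pi$ fixes $C$ and $X \nf^d_C \pi(D)$, then $X$ passes the test at $\pi(b)$.

\begin{lemma}\label{transfer}
Fix a test for $b$ over $C$ and a set $A \supseteq C$. Let $(b_i)_{i < \theta}$ be a sufficiently long sequence such that $b_{>i}$ passes the test at $b_i$ for every $i$. Then there is an $A$-indiscernible sequence, with terms conjugate over $A$ to one of the $b_i$, such that in every stretching $(b'_i)_{i \in I}$ the set $b'_{>i}$ passes the test at $b'_i$ for every $i$.
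\end{lemma}
\begin{proof}
For each $i$ choose $\pi_i$ and $\tau_{i,J}$ as in the definition. For each term $D'$ of $J$ choose $\sigma_{i,J,D'}$ fixing $Cb_{>i}$ and sending $\pi_i(D)$ to $\tau_{i,J}(D')$. Let $N$ be a model that contains $A$, $D$, the $b_i$ and the terms of all $J \in \ct$, that is closed under all these automorphisms and their inverses, and that contains distinct elements $(e_i)_{i < \theta}$.

Expand $N$ over $A$, $D$ and the terms of all $J \in \ct$. Add binary functions sending $(e_i, x)$ to $\pi_i(x)$, $\tau_{i,J}(x)$ and $\sigma_{i,J,D'}(x)$, and likewise for the inverses. The size of the vocabulary does not depend on $\theta$, so we can apply Fact \ref{morley} to $(b_i e_i)_{i < \theta}$.

Let $(b'_i e'_i)_{i \in I}$ realize the resulting blueprint. Each new function, with first argument $e'_i$, is an automorphism of the model underlying the hull, because this can be checked on finitely generated substructures. So it extends to $\mon$. Each requirement on these automorphisms is an equation between terms that involves only $i$, or only $i$ and one $j > i$. It held for all such indices in $N$, so it holds in the hull.
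\end{proof}

The following is a version of Kim's lemma \cite{Kim} for sequences that need not be indiscernible.

\begin{propo}\label{kim}
Suppose that for every $\theta$ there is $(B_i)_{i < \theta}$ with $B_i \equiv_{CA} B$ and $B_i \nf^d_C \cl(CB_{<i})$ for all $i$. Then $A \nf^d_C B$.
\end{propo}
\begin{proof}
Otherwise, let $\Phi$ be the blueprint of a witness. Put $\kappa = \kappa(|A|)$ and let $J$ be a stretching of length $h(|\Phi| + |B| + \kappa)$ that starts with $B$. Consider the test with $D = B$ and $\ct = \{J\}$.

In a sequence $(B_i)_{i < \theta}$ as in the hypothesis we have $B_{>i} \nf^d_C B_i$, by base monotonicity and Lemma \ref{ladder}(1). So $B_{>i}$ passes the test at $B_i$. Apply Lemma \ref{transfer} over $CA$ and stretch to the reverse of the order type $\kappa$. We obtain $(B'_i)_{i < \kappa}$ with $B'_i \equiv_{CA} B$ such that $B'_{<i}$ passes the test at $B'_i$.

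So $B'_i$ lies on a conjugate of $J$ over $C$ whose terms all have the same type over $CB'_{<i}$. By Lemma \ref{extract}(1), $B'_i$ is then a term of a $CB'_{<i}$-indiscernible sequence with the order type of the witness and a blueprint extending $\Phi$. This sequence shows that $A$ divides with $B'_i$ over $CB'_{<i}$. Hence $(CB'_{<i})_{i < \kappa}$ is a dividing chain for $A$, a contradiction.
\end{proof}

\begin{coro}\label{half}
If $A \nf_C B$, then $B \nf^d_C A$.
\end{coro}
\begin{proof}
By Lemma \ref{basic}(3) there are arbitrarily long sequences $(A_i)_i$ with $A_i \equiv_{CB} A$ and $A_i \nf_C \cl(CBA_{<i})$. Apply Proposition \ref{kim}.
\end{proof}

\begin{defi}
A $C$-indiscernible sequence is a \emph{Morley sequence over $C$} if every stretching $(b_i)_{i \in I}$ satisfies $b_i \nf^d_C \cl(Cb_{<i})$ for all $i \in I$.
\end{defi}

This property is preserved when the blueprint is extended.

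\begin{propo}\label{morley-exists}
If $b$ is extendible over $C$, then $b$ is a term of a Morley sequence over $C$.
\end{propo}
\begin{proof}
Fix a cardinal $\nu \geq |b|$. We first construct a test that detects forking for tuples of length at most $\nu$. For each type over $Cb$ of such a tuple that forks with $b$ over $C$, choose a set $E$ such that all its realizations divide with $bE$. Let $D$ enumerate $b$ and all these sets. For each type over $CD$ of such a tuple that divides with $D$ over $C$, put a witness into $\ct$.

Suppose that $X$ has length at most $\nu$ and passes this test at $\pi(b)$, via $\pi$ and $(\tau_J)_J$. For every $J \in \ct$ and every term $D'$ of $J$ we have $\tau_J^{-1}(X) D' \equiv_C \pi^{-1}(X) D$. So no $J \in \ct$ is a witness for $\pi^{-1}(X)$, and hence $\pi^{-1}(X) \nf^d_C D$. By the choice of $D$ this gives $X \nf_C \pi(b)$.

Now choose a long sequence $(b_i)_{i < \theta}$ with $b_i \equiv_C b$ and $b_i \nf_C b_{<i}$. By Lemma \ref{ladder}(2) we have $b_{>i} \nf_C b_i$, so $b_{>i}$ passes the test at $b_i$. Lemma \ref{transfer} gives a blueprint $\Phi_\nu$ all of whose stretchings $(b'_i)_{i \in I}$ with $|I| \leq \nu$ satisfy $b'_{>i} \nf_C b'_i$. By Lemma \ref{basic}(2) and Corollary \ref{half} they satisfy $b'_i \nf^d_C \cl(Cb'_{>i})$.

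Restrict $\Phi_\nu$ to the original vocabulary, the constants for $C$ and the closure functions. This does not change the Galois types of the stretchings over $C$. There is only a set of such restrictions, so one of them occurs for unboundedly many $\nu$. With the order reversed, it is the blueprint of a Morley sequence.
\end{proof}

\begin{lemma}\label{blocks}
Suppose that a Morley sequence over $C$ remains indiscernible over $X$. Then $X \nf^d_C (b_i)_{i < \theta}$ for every $CX$-indiscernible stretching $(b_i)_{i < \theta}$ of it.
\end{lemma}
\begin{proof}
Stretch further and cut the result into consecutive blocks $B_k$ of length $\theta$. These are conjugate over $CX$, and $B_k \nf^d_C \cl(CB_{<k})$ by Lemma \ref{ladder}(1). Apply Proposition \ref{kim}.
\end{proof}

The next proposition is the main step towards symmetry. Note that nothing is assumed about $A$.

\begin{propo}\label{reverse}
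Suppose that a Morley sequence $I$ over $C$ remains indiscernible over $A$. Then $b \nf_C A$ for every term $b$ of $I$.
\end{propo}
\begin{proof}
For any $D$, the sequence remains indiscernible over $AD'$ for some $D' \equiv_{CA} D$. So it is enough to prove $b \nf^d_C A$. Suppose that this fails. We construct $(A^\alpha)_{\alpha < \kappa(|b|)}$ such that $b$ divides with $A^\alpha$ over $CA^{<\alpha}$, which is a contradiction. Along the way we keep $I$ indiscernible over $CA^{<\alpha}$, with increasing hulls. Lemma \ref{extract}(3) preserves this at limit stages.

Put $X = A^{<\alpha}$ and let $I^*$ be a long well-ordered stretching of $I$ as a $CX$-indiscernible sequence. Since $I$ also remains indiscernible over $A$, there is $A^*$ with $A^* b^* \equiv_C Ab$ for every term $b^*$ of $I^*$. Let $(A_k)_k$ be a conjugate over $C$ of a witness for the dividing of $b$ with $A$. By Lemma \ref{extract}(2) and a further conjugation, we may assume that it extends to a $C$-indiscernible sequence $(A_k I_k)_k$ with $A^* I^*$ as a term.

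By Lemma \ref{blocks} we have $X \nf^d_C I^*$. So $(A_k I_k)_k$ remains indiscernible over a conjugate of $X$ over $CI^*$. After conjugating $A^*$ and the sequence over $CI^*$, we may assume that it remains indiscernible over $X$ itself. Thus $A^*$ lies on a $CX$-indiscernible conjugate of the witness.

Finally apply Lemma \ref{extract}(1), over the base $CX$, to $I^*$ and $A^*$. We get $A^\alpha \equiv_{CX} A^*$ over which $I$ remains indiscernible, with $A^\alpha b \equiv_C Ab$. Like $A^*$, the tuple $A^\alpha$ lies on a $CX$-indiscernible conjugate of the witness. So $b$ divides with $A^\alpha$ over $CX$.
\end{proof}

\begin{theo}\label{symmetry}
Let $b$ be extendible over $C$. For any set $A$ the following are equivalent:
\begin{enumerate}
\item $A \nf^d_C b$,
\item $b$ is a term of a Morley sequence over $C$ that remains indiscernible over $A$,
\item $b \nf_C A$.
\end{enumerate}
In particular, over an extension base $\nf$ is symmetric and coincides with $\nf^d$.
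\end{theo}
\begin{proof}
Proposition \ref{morley-exists} and Lemma \ref{basic}(1) give (1) $\Rightarrow$ (2). Proposition \ref{reverse} gives (2) $\Rightarrow$ (3), and Corollary \ref{half} gives (3) $\Rightarrow$ (1). Over an extension base we get $A \nf^d_C B \Rightarrow B \nf_C A \Rightarrow B \nf^d_C A \Rightarrow A \nf_C B$.
\end{proof}

\section{Finite character and extension bases}
We prove finite character on the right first. It yields extension bases for tuples of bounded length, and these in turn yield finite character on the left.

\begin{propo}\label{right}
If $b \nf_C a$ for all finite $a \subseteq A$, then $b \nf_C A$.
\end{propo}
\begin{proof}
We use induction on $|A|$, and may assume that $A$ is infinite. Write $A$ as the union of an increasing continuous chain $(A_\alpha)_{\alpha < |A|}$ of smaller sets with $A_0 = \emptyset$. By the induction hypothesis $b \nf_C A_{\alpha+1}$, and so $\cl(CA_\alpha b) \nf_{CA_\alpha} A_{\alpha+1}$ by Lemma \ref{basic}(2). Corollary \ref{half} gives $A_{\alpha+1} \nf^d_{CA_\alpha} \cl(CA_\alpha b)$. Hence $A \nf^d_C b$ by Lemma \ref{ladder}(1). Since $b$ is extendible over $C$, Theorem \ref{symmetry} gives $b \nf_C A$.
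\end{proof}

\begin{propo}\label{small}
For every $\nu$ there is $\lambda(\nu)$ with the following property. If $a$ has length at most $\nu$ and $M$ is $\lambda(\nu)$-saturated, then $a \nf_C M$ for some $C \subseteq M$ with $|C| < \lambda(\nu)$. In particular, $a$ is extendible over $M$.
\end{propo}
\begin{proof}
Suppose that $|a| \leq \nu$, $|C| \leq \mu$, $c$ is finite and $a$ forks with $c$ over $C$. Then there is $D$ such that every $a' \equiv_{Cc} a$ divides with $cD$ over $C$. Every conjugate of $D$ over $Cc$ has the same property. Up to conjugacy there is only a set of triples $(a, c, C)$, so by replacement we can take $|D| \leq F(\mu)$ for some cardinal $F(\mu) \geq \mu$.

Put $\kappa = \kappa(\nu)$ and $\mu_0 = \kappa + \nu + \LS$. Put $\mu_{i+1} = F(\mu_i)$, take suprema at limits, and let $\lambda(\nu) = \mu_\kappa^+$. We build an increasing continuous chain of sets $C_i \subseteq M$ with $C_0 = \emptyset$ and $|C_i| \leq \mu_i$. If $a$ forks over $C_i$ with some finite $c \subseteq M$, then by saturation we can choose the corresponding $D$ inside $M$, and we put $C_{i+1} = C_i c D$. Then $a$ divides with $C_{i+1}$ over $C_i$. So the construction stops at some $i < \kappa$, and there $a \nf_{C_i} M$ by Proposition \ref{right}.
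\end{proof}

The next lemma lets us build a non-forking extension of a long tuple piece by piece.

\begin{lemma}\label{relative}
Suppose that $e \subseteq b$, $Z \subseteq Y$, $b \nf_C Z$ and $e \nf_C Y$. Then there is an automorphism $g$ fixing $\cl(CZe)$ such that $g(b) \nf_C Y$.
\end{lemma}
\begin{proof}
Put $N = \cl(CZe)$. By Theorem \ref{symmetry}, $b$ lies on a Morley sequence $(b_i)_i$ over $C$ that remains indiscernible over $Z$. By Lemma \ref{extract}(2) and a conjugation over $CZb$, we may assume that it extends to a $CZ$-indiscernible sequence $(b_i N_i)_i$ with $bN$ as a term.

From $e \nf_C Y$ we get $N \nf_{CZ} Y$, and so $Y \nf^d_{CZ} N$ by Corollary \ref{half}. Hence the sequence remains indiscernible over some $Y' \equiv_N Y$. By Theorem \ref{symmetry} we have $b \nf_C Y'$. Let $g$ fix $N$ and send $Y'$ to $Y$.
\end{proof}

\begin{repeated}[Theorem \ref{finite-character}]
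Suppose that $\ck$ does not have the tree property. For any sets $A, B, C$ we have $A \nf_C B$ if and only if $a \nf_C b$ for all finite $a \subseteq A$ and $b \subseteq B$.
\end{repeated}
\begin{proof}
One direction is monotonicity. For the other, by Proposition \ref{right} it is enough to show that $A \nf_C B$ whenever $a \nf_C B$ for all finite $a \subseteq A$. We use induction on $\mu = |A|$, and may assume that $\mu$ is infinite. Write $A$ as the union of an increasing continuous chain $(A_\alpha)_{\alpha < \mu}$ of smaller sets with $A_0 = \emptyset$. By the induction hypothesis $A_\alpha \nf_C B$ for all $\alpha$. We prove two claims. They also apply to all conjugates of this chain over $C$.

\emph{Claim 1. Suppose $A_\alpha \nf_C Z$ for all $\alpha$, and let $Y \supseteq Z$. Then there is an automorphism $f$ over $CZ$ with $f(A_\alpha) \nf_C Y$ for all $\alpha$.}

We construct automorphisms $f_\alpha$ over $CZ$ with $f_\alpha(A_\alpha) \nf_C Y$, such that $f_\beta$ agrees with $f_\alpha$ on $\cl(CZA_\alpha)$ for $\alpha < \beta$. Let $f_0$ be the identity. At a successor stage apply Lemma \ref{relative} with $e = f_\alpha(A_\alpha)$ and $b = f_\alpha(A_{\alpha+1})$, and put $f_{\alpha+1} = g f_\alpha$. At a limit $\delta \leq \mu$ we obtain $f_\delta$ from Remark \ref{gluing}. If $\delta < \mu$, then $f_\delta(A_\delta) \nf_C Y$ by the induction hypothesis. Take $f = f_\mu$.

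\emph{Claim 2. If $A_\alpha \nf_C Y$ for all $\alpha$, then $A \nf^d_C Y$.}

Let $(Y_k)_k$ be $C$-indiscernible with $Y$ as a term. By Lemma \ref{extract}(2) it remains indiscernible over some $\lambda(|Y|)$-saturated model $R \supseteq C$. By Proposition \ref{small}, $Y$ is extendible over $R$.

By Claim 1 we may replace $A$ by a conjugate over $CY$ so that $A_\alpha \nf_C YR$ for all $\alpha$. Then $A_\alpha \nf^d_R Y$, and so $Y \nf_R A_\alpha$ by Theorem \ref{symmetry}. Proposition \ref{right} gives $Y \nf_R A$, and Corollary \ref{half} gives $A \nf^d_R Y$. Since $(Y_k)_k$ is $R$-indiscernible, there is $A'$ with $A' Y_k \equiv_R AY$ for all $k$. In particular $A' Y_k \equiv_C AY$, which proves the claim.

Now let $D$ be any set. Claim 1 gives $f$ over $CB$ with $f(A_\alpha) \nf_C BD$ for all $\alpha$, and Claim 2 gives $f(A) \nf^d_C BD$. Hence $A \nf_C B$.
\end{proof}

\begin{repeated}[Theorem \ref{bases}]
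Suppose that $\ck$ does not have the tree property. There is a cardinal $\lambda$ such that every $\lambda$-saturated model $M$ is an extension base: for any sets $A$ and $B$ there is $A' \equiv_M A$ with $A' \nf_M B$.
\end{repeated}
\begin{proof}
Take $\lambda = \lambda(\aleph_0)$. Every finite tuple is extendible over $M$ by Proposition \ref{small}. So every set is extendible over $M$ by Theorem \ref{finite-character}, and Lemma \ref{basic}(3) gives $A'$.
\end{proof}

\begin{rem}\label{local}
Let $\lambda \geq \lambda(\aleph_0)$ be regular and let $M$ be $\lambda$-saturated. For each finite $a \subseteq A$ there is $C_a \subseteq M$ of size less than $\lambda$ with $a \nf_{C_a} M$. By base monotonicity and Theorem \ref{finite-character}, we have $A \nf_{M_0} M$ for every $M_0 \subseteq M$ that contains all the $C_a$. We can choose such an $M_0$ to be $\lambda$-saturated and of size at most $(|A| + 2)^\lambda$.
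\end{rem}

\section{The independence theorem}
Let $M$ be an extension base. By Theorem \ref{symmetry}, $\nf_M$ is symmetric and equal to $\nf^d_M$. We will use the following consequence of base monotonicity, Lemma \ref{ladder}(2) and symmetry:
\begin{equation}\label{swap}
\text{if } A \nf_M B \text{ and } C \nf_M AB, \text{ then } A \nf_M BC.
\end{equation}

\begin{lemma}\label{lascar-extension}
If $X \nf_M Y$, then for every $Z$ there is $X' \equiv_{MY} X$ with $X' \equiv^\Ls_M X$ and $X' \nf_M YZ$.
\end{lemma}
\begin{proof}
By extension and a conjugation over $MY$, there is a set $R$ of representatives of the Lascar strong types over $M$ of the length of $X$ such that $X \nf_M YR$. Take $X' \equiv_{MYR} X$ with $X' \nf_M YRZ$.
\end{proof}

\begin{lemma}\label{chain}
Suppose that $A \nf_M B$ and that $B, B'$ are terms of an $M$-indiscernible sequence. Then there is $A'$ with $A'B \equiv_M A'B' \equiv_M AB$ and $A' \nf_M BB'$.
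\end{lemma}
\begin{proof}
Let $J$ be a long Morley sequence over $M$ that starts with $A$ and remains indiscernible over $B$. By Lemma \ref{blocks} and symmetry, $J \nf^d_M B$. So there is $J'$ with $J'B \equiv_M J'B' \equiv_M JB$. Applying Lemma \ref{extract}(1) to $J'$ and $BB'$, and conjugating over $M$, we get a Morley sequence over $M$ that remains indiscernible over $BB'$. Its terms have the same type over $MBB'$ as some term of $J'$. By Theorem \ref{symmetry} any of them will do for $A'$.
\end{proof}

\begin{lemma}\label{step}
Suppose that $C, C'$ are terms of an $M$-indiscernible sequence, that $B \nf_M CC'$ and that $A \nf_M BC$. Then there is $A'$ with $A'B \equiv_M AB$, $A'C' \equiv_M AC$ and $A' \nf_M BC'$.
\end{lemma}
\begin{proof}
If $C = C'$ there is nothing to prove. Otherwise, after reversing and stretching, we may assume that the sequence is $(C_i)_{i < \theta}$ for a large cardinal $\theta$, with $C_0 = C$ and $C_1 = C'$. The sequence $(C_i)_{1 \leq i < \theta}$ is $MC$-indiscernible and $B \nf^d_{MC} C'$. So after conjugating the sequence over $MCC'$ we may assume that $BCC_i \equiv_M BCC'$ for all $i \geq 1$.

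Let $B_i$ be the image of $B$ under an automorphism over $M$ that sends each $C_j$ to $C_{i+j}$. Then $B_i C_i C_k \equiv_M BCC'$ for all $i < k$. Apply Fact \ref{morley} to $(B_i C_i)_{i < \theta}$ and conjugate. We obtain $B'$ such that $BC$ and $B'C'$ are terms of an $M$-indiscernible sequence. Lemma \ref{chain} gives $A'$ with $A'BC \equiv_M A'B'C' \equiv_M ABC$ and $A' \nf_M BCB'C'$.
\end{proof}

\begin{theo}\label{it}
Let $M$ be an extension base. Suppose $B \nf_M C$, $A_1 \nf_M B$, $A_2 \nf_M C$ and $A_1 \equiv^\Ls_M A_2$. Then there is $A$ with $A \equiv_{MB} A_1$, $A \equiv_{MC} A_2$ and $A \nf_M BC$.
\end{theo}
\begin{proof}
By Lemma \ref{lascar} there is $C' \equiv^\Ls_M C$ with $A_1 C' \equiv_M A_2 C$. Then $C' \nf_M A_1$, and by Lemma \ref{lascar-extension} we may assume that $C' \nf_M A_1 BC$. By (\ref{swap}) we have $A_1 \nf_M BC'$ and $B \nf_M CC'$.

Choose $C' = C_0, C_1, \ldots, C_n = C$ such that consecutive tuples are terms of an $M$-indiscernible sequence. By extension and a conjugation over $MCC'$, we may assume that $B \nf_M C_0 \ldots C_n$. Starting from $A_1$ and applying Lemma \ref{step} $n$ times, we obtain $A$ with $AB \equiv_M A_1 B$, $AC \equiv_M A_1 C' \equiv_M A_2 C$ and $A \nf_M BC$.
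\end{proof}

\begin{propo}\label{forward}
For regular $\lambda \geq \lambda(\aleph_0)$, the relation $\nf$ is a Kim--Pillay relation over the $\lambda$-saturated models.
\end{propo}
\begin{proof}
These models are extension bases by Theorem \ref{bases}. Monotonicity and extension follow from Lemma \ref{basic}, and symmetry from Theorem \ref{symmetry}. Transitivity follows from base monotonicity, Lemma \ref{ladder}(2) and symmetry. The remaining properties are Theorem \ref{finite-character}, Remark \ref{local} and Theorem \ref{it}.
\end{proof}

We now turn to commuting squares, with the terminology of \cite[Section 2]{KR}. A square in $\ck^\lambda$ with base $M$ and sides $A$ and $B$ is called \emph{independent} if $A \nf_M B$ once its top corner is embedded in $\mon$. A \emph{horn} consists of extensions $A, B, C$ of $M$ and three independent squares over $M$, with top corners $N_1 \supseteq A, B$ and $N_2 \supseteq A, C$ and $N_3 \supseteq B, C$. To \emph{complete} it is to extend it to a commuting cube in which $A$ is independent from $N_3$ over $M$.

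\begin{defi}\label{untwisted}
A horn is \emph{untwisted} if $N_1, N_2, N_3$ have embeddings into $\mon$ that agree on $B$ and on $C$, and under which the two images of $A$ have the same Lascar strong type over $M$.
\end{defi}

\begin{repeated}[Corollary \ref{squares}]
Suppose that $\ck$ does not have the tree property. For every sufficiently large regular $\lambda$, non-dividing is a basic and accessible independence relation on $\ck^\lambda$ with base monotonicity. A horn can be completed as in $3$-amalgamation if and only if it is untwisted. Every horn can be completed if and only if Galois types over $\lambda$-saturated models are Lascar strong types.
\end{repeated}
\begin{proof}
Invariance, monotonicity, transitivity, symmetry and existence follow from Proposition \ref{forward}. For base monotonicity, suppose $A \nf_M D$ and $M \subseteq B \subseteq D$. Then $D \nf_B A$. By extension and a conjugation over $AB$ there is a $\lambda$-saturated $A' \supseteq AB$ with $D \nf_B A'$, as required.

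Accessibility refers to the category whose objects are the extensions $M \subseteq N$ and whose morphisms are the independent squares. Let $M \subseteq N$ be the union of a $\lambda$-directed system $(M_i \subseteq N_i)_i$ in this category. Then $N_i \nf_{M_i} M$ by finite character. If $M \subseteq M'$ and $N_i \nf_{M_i} M'$ for all $i$, then $N \nf_M M'$ by base monotonicity and finite character. So the union is the colimit. By monotonicity, the objects of size at most $\theta = 2^\lambda$ are $\theta^+$-presentable.

Now let $M \subseteq N$ be any object and let $X \subseteq N$ have size at most $\theta$. Using Remark \ref{local}, build increasing chains of $\lambda$-saturated models $M_\alpha \subseteq M$ and $N_\alpha \subseteq N$ for $\alpha < \lambda$, of size at most $\theta$, with $XM_\alpha \subseteq N_\alpha$ and $N_\alpha \nf_{M_{\alpha+1}} M$. Their unions $M' \subseteq N'$ satisfy $N' \nf_{M'} M$. So $M \subseteq N$ is the $\theta^+$-directed colimit of such subobjects, and the category is accessible.

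A horn that can be completed is clearly untwisted. Conversely, embed an untwisted horn as in Definition \ref{untwisted}, and let $A_1$ and $A_2$ be the images of $A$. Theorem \ref{it} and extension give $A'$ with $A' \equiv_B A_1$, $A' \equiv_C A_2$ and $A' \nf_M N_3$. The automorphisms that witness the first two statements move $N_1$ and $N_2$ into a commuting cube.

If Galois types over $M$ are Lascar strong types, then every horn over $M$ is untwisted. Conversely, suppose that every horn can be completed and let $B \equiv_M C$. To prove $B \equiv^\Ls_M C$ we may assume that $B$ and $C$ enumerate $\lambda$-saturated models containing $M$. By passing through a third conjugate we may also assume $B \nf_M C$. Choose $A_1$ and $A_2$ such that $(B, A_1)$ and $(C, A_2)$ start Morley sequences over $M$. Completing the resulting horn gives $A$ with $A \equiv_B A_1$ and $A \equiv_C A_2$. Hence $B \equiv^\Ls_M A \equiv^\Ls_M C$.
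\end{proof}

\begin{question}\label{question}
Suppose that $\ck$ does not have the tree property. Does ZFC prove that Galois types over sufficiently saturated models are Lascar strong types?
\end{question}

\section{Canonicity}
We no longer assume that the tree property fails. The arguments in this section adapt those of \cite{KP}. For related results in other frameworks see \cite{K, GM}.

Let $\nf^*$ be a Kim--Pillay relation over the $\lambda$-saturated models. As in Lemma \ref{basic}(3), $A \nf^*_M B$ implies $A \nf^*_M \cl(MB)$. We use local character in the following form. If $\theta$ is a regular cardinal that is large enough relative to $|A|$ and $\lambda$, and $(M_i)_{i < \theta}$ is an increasing chain of $\lambda$-saturated models, then $A \nf^*_{M_i} \bigcup_{j < \theta} M_j$ for all sufficiently large $i < \theta$.

\begin{lemma}\label{iterate}
Suppose that $B_i \equiv^\Ls_M B_0$ and $B_i \nf^*_M B_{<i}$ for all $i < \theta$, and that $A \nf^*_M B_0$. Then there is $A'$ with $A'B_i \equiv_M AB_0$ for all $i < \theta$.
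\end{lemma}
\begin{proof}
For $1 \leq i \leq \theta$ we construct automorphisms $g_i$ over $MB_0$ such that $A \nf^*_M g_i(B_{<i})$ and $A g_i(B_j) \equiv_M AB_0$ for $j < i$. We also require that $g_k$ agrees with $g_i$ on $\cl(MB_{<i})$ for $i < k$. Let $g_1$ be the identity. At limits use Remark \ref{gluing} and finite character.

Given $g_i$, put $N = g_i(\cl(MB_{<i}))$ and $B' = g_i(B_i)$. Then $B' \nf^*_M N$ and $A \nf^*_M N$. By Lemma \ref{lascar} there is $A_2 \equiv^\Ls_M A$ with $A_2 B' \equiv_M AB_0$. The independence theorem gives $A^* \equiv_N A$ with $A^* B' \equiv_M AB_0$ and $A^* \nf^*_M NB'$. Let $g_{i+1}$ be $g_i$ followed by an automorphism over $N$ that sends $A^*$ to $A$. In the end take $A' = g_\theta^{-1}(A)$.
\end{proof}

The proof uses the axioms only over the single base $M$, and it does not use local character.

\begin{propo}\label{implies}
If $A \nf^*_M B$, then $A \nf^d_M B$.
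\end{propo}
\begin{proof}
Let $(B_i)_{i < \theta + \omega}$ be $M$-indiscernible with $B$ as a term, where $\theta$ is a large regular cardinal. By Lemma \ref{extract}(2) and (3) there is an increasing chain $(M_i)_{i < \theta}$ of $\lambda$-saturated models with $MB_{<i} \subseteq M_i$ such that $(B_j)_{j \geq i}$ remains indiscernible over $M_i$. By local character there is $i$ with $B_\theta \nf^*_{M_i} M_j$ for all $i \leq j < \theta$. Since $B_j \equiv_{M_j} B_\theta$, we get $B_j \nf^*_{M_i} M_j$ for these $j$.

By extension choose $A'$ with $A'B_i \equiv_M AB$ and $A' \nf^*_M M_i B_i$. Then $A' \nf^*_{M_i} B_i$. Lemma \ref{iterate}, over $M_i$, gives $A''$ with $A''B_j \equiv_M AB$ for all $i \leq j < \theta$. So the type is realized along arbitrarily long stretchings, which is enough.
\end{proof}

\begin{repeated}[Theorem \ref{main}]
The following are equivalent:
\begin{enumerate}
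\item $\ck$ does not have the tree property,
\item for some $\lambda$ there is a Kim--Pillay relation over the $\lambda$-saturated models of $\ck$.
\end{enumerate}
Any relation as in (2) coincides with $\nf^d$ and with $\nf$ over these models.
\end{repeated}
\begin{proof}
(1) $\Rightarrow$ (2) is Proposition \ref{forward}.

(2) $\Rightarrow$ (1). Let $\nf^*$ be as in (2). Suppose that $(C_i)_{i < \theta}$ is a dividing chain for $a$, where $\theta$ is regular and large relative to $|a|$. Let $J_i$ be a witness at step $i$. We construct automorphisms $f_i$, with $f_j$ and $f_i$ agreeing on $\cl(C_i)$ for $i < j$. We also construct an increasing chain of $\lambda$-saturated models $M_i \supseteq f_i(C_i)$ such that $f_{i+1}(J_i)$ remains indiscernible over $M_i$.

Given $f_i$, let $M_i$ be any $\lambda$-saturated model containing $f_i(C_i)$ and the earlier models. By Lemma \ref{extract}(2), some conjugate of $f_i(J_i)$ over $f_i(\cl(C_i))$ remains indiscernible over $M_i$. This defines $f_{i+1}$. At limits, and at the end, use Remark \ref{gluing}. Then $f_\theta(a)$ divides with $M_{i+1}$ over $M_i$ for every $i$. By Proposition \ref{implies} this contradicts local character.

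For the last statement, let $M$ be $\lambda$-saturated. By Proposition \ref{implies} and extension, $A \nf^*_M B$ implies $A \nf_M B$. In particular $M$ is an extension base. As (1) holds, $\nf_M$ equals $\nf^d_M$ and satisfies the axioms used in Lemma \ref{iterate}.

Conversely, suppose $A \nf_M B$. For a large regular $\theta$, choose $B_i \equiv_M B$ and $\lambda$-saturated $M_i \supseteq M M_{<i} B_{<i}$ with $B_i \nf^*_M M_i$, for $i < \theta$. After passing to a cofinal subsequence, the $B_i$ all have the same Lascar strong type over $M$. They satisfy $B_i \nf_M B_{<i}$. So Lemma \ref{iterate}, applied to $\nf$, gives $A'$ with $A'B_i \equiv_M AB$ for all $i$. By local character, $A' \nf^*_{M_i} B_i$ for some $i$. Together with $B_i \nf^*_M M_i$, symmetry and transitivity give $A' \nf^*_M B_i$. Hence $A \nf^*_M B$.
\end{proof}

\end{document}
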